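\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\zz}{\mathfrak z}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{Dynamical Gibbs\,--\,non-Gibbs transitions in the\\ nearest-neighbour Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $q$-state Potts model on $\Z^d$, with $q\ge3$ and $d\ge2$, in zero field when the spins flip independently. We prove that the time-evolved measure is Gibbs at all large times if $\beta<\beta_c$, and non-Gibbs at all large times if $\beta>\beta_c$. On the square lattice we show, for every $q\ge3$, that the Gibbs property is lost permanently at $\beta_c$, and that it is lost and later recovered throughout an interval of inverse temperatures below $\beta_c$. This includes $q=3,4$, where the static transition is continuous. The same holds in higher dimensions whenever the static transition is discontinuous.
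\end{abstract}

\section{Introduction}

\subsection{Research context}

A Gibbs measure need not stay Gibbs when its spins are flipped at random. Van Enter, Fern\'andez, den Hollander and Redig \cite{EFHR} discovered this for the Ising model on $\Z^d$ at very low temperature. The cause is a \emph{hidden phase transition} \cite{EFS}. Conditioning on the configuration at time $t$ places the spins at time zero in an inhomogeneous field, and this conditioned system may have several phases. In zero external field the Gibbs property is absent at all large times. In a small nonzero field and $d\ge3$ it is lost and later recovered. Recovery driven by a field also occurs for planar rotors \cite{ER}.

More is known in simpler geometries, namely for mean-field models \cite{KL,KM} and on trees \cite{EEIK,BKS}. For the three-state Curie--Weiss Potts model with $\beta<3$, K\"ulske and Mei\ss ner \cite{KM} found three regimes: Gibbs at all times, loss with recovery, and loss without recovery. The second regime is the surprising one. It needs no external field, and it lies \emph{above} the static transition temperature, which separates it from the third regime. They also point out that sharp thresholds are hard to obtain on lattices.

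It is not clear beforehand that this picture should survive on $\Z^d$. For the lattice Ising model there is no loss above the critical temperature. Indeed, Ding, Song and Sun \cite{DSS} proved that no field can increase the influence of the boundary, so the measure stays Gibbs at all times for $\beta<\beta_c$. Moreover, the static transition in mean field is of first order, while on $\Z^2$ it is continuous for $q=3,4$ \cite{DST}.

In this paper we show that all three regimes occur on the square lattice for every $q\ge3$, and that $\beta_c$ is the exact threshold for recovery in every dimension. We use no expansion at low temperature or large $q$. To our knowledge this is the first proof of loss and recovery in zero field for the Potts model on a lattice.

Several ideas are borrowed. The two-layer method and the use of an alternating conditioning go back to \cite{EFS,EFHR}, and reflection positivity was used in this context in \cite{ER}. Random-cluster measures with fields were studied in \cite{BBCK,HK}, and couplings like the one in Sect.~\ref{sec:recovery} appear in \cite{AC,CJN}. The passage from chessboard estimates to all periodic Gibbs measures follows Biskup and Koteck\'y \cite{BK}. The combination of self-duality with a sharp threshold on a torus comes from \cite{BR,BD}, and we use the conditional influences of Graham and Grimmett \cite{GG}.

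\subsection{Overview and organization of the paper}

The mechanism is as follows. Condition the spins at time $t$ to form a checkerboard of the colours $1$ and $2$. The spins at time zero then feel a field of small strength $g$, which is the sum of two parts. One part is uniform and favours the colours $1$ and $2$ equally. It is a constant for $q=2$, but for $q\ge3$ it promotes order. The other part is staggered, and changes the free energy only by $O(g^2)$ per site. We show that the uniform part wins, even at and slightly above the critical temperature. This requires a proof that it creates order within a volume $O(g^{-2})$.

We state the results in Sect.~\ref{sec:main} and relate the Gibbs property to the conditioned system in Sect.~\ref{sec:cond}. Recovery is proved in Sect.~\ref{sec:recovery}. In Sect.~\ref{sec:loss} we remove the staggered field. The uniform field is treated in Sect.~\ref{sec:high} for $d\ge3$ and in Sect.~\ref{sec:plane} for $d=2$.

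\subsection{The model and the Gibbs property}

Fix $d\ge2$ and $q\ge3$. Let $S=\{1,\dots,q\}$ and $\Lambda_n=[-n,n]^d\cap\Z^d$. The Potts model gives a configuration the weight $\exp(\beta\sum_{xy}1_{\sigma_x=\sigma_y})$, where the sum runs over nearest-neighbour edges. Let $\mu^1_\beta$ be its Gibbs measure with boundary colour $1$, and define $\theta(\beta)$ and $\beta_c$ by
\[
\mu^1_\beta(\sigma_0=1)=\theta(\beta)+\frac{1-\theta(\beta)}q,\qquad \beta_c=\inf\{\beta:\theta(\beta)>0\}.
\]
The Gibbs measure is unique for $\beta<\beta_c$. The transition is \emph{discontinuous} if $\theta(\beta_c)>0$.

Each spin jumps to each other colour at rate one, independently of the other spins. The transition probabilities are
\[
p_t(a,b)=\frac{e^{g_t1_{a=b}}}{e^{g_t}+q-1},\qquad g_t=\log\frac{1+(q-1)e^{-qt}}{1-e^{-qt}}\ge e^{-qt}.
\]
The function $g_t$ decreases from $\infty$ to $0$. We write $\mu_t$ for the law at time $t$ when the initial law is $\mu$.

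\begin{definition}
The measure $\mu_t$ is \emph{Gibbs} if, for every finite set $D$, the conditional probabilities $\mu_t(\eta_D\mid\eta_{\Lambda\setminus D})$ converge uniformly in $\eta\in S^{\Z^d}$ as $\Lambda\uparrow\Z^d$.
\end{definition}

These probabilities are bounded away from zero, so the definition is the usual requirement that $\mu_t$ have a continuous, non-null specification. Below, $c$ and $C$ are positive constants that may change from line to line.

\section{Dynamical Gibbs\,--\,non-Gibbs transitions: main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $d\ge2$, $q\ge3$ and $\beta>0$, and let $\mu$ be a translation-invariant Gibbs measure of the Potts model at inverse temperature $\beta$. Then $\mu_t$ is Gibbs for all sufficiently small $t$, and the following holds.
\begin{enumerate}
\item[\rm(I)] If $1-e^{-\beta}$ is below the critical probability of bond percolation on $\Z^d$, then $\mu_t$ is Gibbs for all $t>0$.
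\item[\rm(II)] If $\beta<\beta_c$, then $\mu_t$ is Gibbs for all sufficiently large $t$. If $d=2$ or $\theta(\beta_c)>0$, there is moreover $t_0=t_0(d,q)$ such that $\mu_t$ is non-Gibbs whenever
\[
t_0\le t\le\frac1{2q}\log\frac1{\beta_c-\beta}.
\]
In that case the Gibbs property is lost and recovered for all $\beta\in(\beta_c-e^{-2qt_0},\beta_c)$.
\item[\rm(III)] If $\beta>\beta_c$, then $\mu_t$ is non-Gibbs for all sufficiently large $t$. The same holds for $\beta=\beta_c$ if $d=2$ or $\theta(\beta_c)>0$.
\end{enumerate}
\end{theorem}

On $\Z^2$ the theorem has no extra hypothesis: $\mu_t$ is eventually Gibbs if and only if $\beta<\log(1+\sqrt q)$, and the recovery time diverges as $\beta\uparrow\beta_c$. For $d\ge3$ the transition is expected to be discontinuous for every $q\ge3$. This is proved for $q$ large given $d$ \cite{KS}, and for $d$ large given $q$ \cite{BC}. We have not been able to remove this hypothesis from the loss statements at and below $\beta_c$. We also do not claim that the non-Gibbs times form a single interval.

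The loss statements come from a static result. For $\eta\in S^{\Z^d}$ and $g>0$, the \emph{first-layer model} is the Potts model with the additional weight $\exp(g\sum_x1_{\sigma_x=\eta_x})$. The \emph{checkerboard model} is the case $\eta=\eta^\circ$, where $\eta^\circ_x=1$ on even sites and $\eta^\circ_x=2$ on odd sites. We call a measure \emph{balanced} if it is invariant under even translations, invariant under odd translations combined with the exchange of the colours $1$ and $2$, and mixing. Mixing means that the covariance of two local functions tends to zero when one of them is translated to infinity.

\begin{theorem}\label{thm:static}
Suppose that $\theta(\beta_0)>0$, or that $d=2$ and $\beta_0=\beta_c$. There is $g_0>0$ such that the checkerboard model has no balanced Gibbs measure when $0<g\le g_0$ and $|\beta-\beta_0|\le g^2$.
\end{theorem}

A unique Gibbs measure would be balanced. Hence an arbitrarily weak field can create phase coexistence in the planar Potts model at some $\beta<\beta_c$, and the inequality of \cite{DSS} has no analogue there for any $q\ge3$.

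Theorem~\ref{thm:main} follows from Theorem~\ref{thm:static} and Propositions~\ref{prop:layer} and~\ref{prop:mixing} below. For (II) take $\beta_0=\beta_c$ and use $g_t^2\ge e^{-2qt}$. For (III) take $\beta_0=\beta$.

\section{Infinite-volume limit of conditional probabilities}\label{sec:cond}

Say that the first-layer models \emph{forget the boundary} if, for every finite $D$, the total variation distance between the laws of $\sigma_D$ in $\Lambda_n$ under two boundary conditions tends to zero as $n\to\infty$, uniformly in $\eta$ and in the boundary conditions.

\begin{proposition}\label{prop:layer}
Let $\mu$ be as in Theorem~\ref{thm:main} and let $g=g_t$.
\begin{enumerate}
\item If the first-layer models forget the boundary, then $\mu_t$ is Gibbs.
\item If $\mu_t$ is Gibbs, then the checkerboard model has a balanced Gibbs measure.
\end{enumerate}
\end{proposition}

Part (b) spares us the usual task of selecting the hidden phases by conditioning on a distant annulus.

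\begin{proof}
Let $\mu(\cdot\mid\eta_\Lambda)$ be the law of the initial configuration given that the configuration at time $t$ equals $\eta$ on $\Lambda$. In any volume contained in $\Lambda$ it is a mixture of first-layer measures. For $D\subset\Lambda$ and $\zeta\in S^D$, let $\eta^\zeta$ be $\eta$ with $\eta_D$ replaced by $\zeta$, and put $f_\zeta(\sigma)=\prod_{x\in D}p_t(\sigma_x,\zeta_x)/p_t(\sigma_x,\eta_x)$. Bayes' formula gives
\begin{equation}\label{eq:bayes}
\frac{\mu_t(\eta^\zeta_\Lambda)}{\mu_t(\eta_\Lambda)}=\mu(f_\zeta\mid\eta_\Lambda),\qquad
\mu(Ff_\zeta\mid\eta_\Lambda)=\mu(f_\zeta\mid\eta_\Lambda)\,\mu(F\mid\eta^\zeta_\Lambda).
\end{equation}
Since the matrix $p_t$ is invertible, the $f_\zeta$ span all functions of $\sigma_D$. So $\mu_t$ is Gibbs if and only if $\mu(F\mid\eta_\Lambda)$ converges uniformly in $\eta$ for every local $F$. This proves (a).

Now suppose that $\mu_t$ is Gibbs. The limit $\rho^\eta=\lim_\Lambda\mu(\cdot\mid\eta_\Lambda)$ is a Gibbs measure of the first-layer model. The map $\eta\mapsto\rho^\eta$ is continuous and commutes with translations. By \eqref{eq:bayes}, it is determined by the continuous specification of $\mu_t$.

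It also commutes with permutations of the colours. Indeed, let $\mu'$ be the image of $\mu$ under a permutation. Both are Gibbs measures for the same interaction, so their marginals on a cube of side $n$ differ by a factor at most $e^{Cn^{d-1}}$. The same is then true of $\mu'_t$ and $\mu_t$, so their specific relative entropy is zero. A translation-invariant measure with zero specific relative entropy with respect to a translation-invariant Gibbs measure is consistent with the same continuous specification \cite[Theorem~15.37]{Geo}. By full support, the continuous specification is unique, and it is therefore invariant under the permutation.

Finally, \eqref{eq:bayes} gives $\rho^\eta(Ff_\zeta)=\rho^\eta(f_\zeta)\rho^{\eta^\zeta}(F)$. When $D$ is translated to infinity, $\eta^\zeta\to\eta$ and hence $\rho^{\eta^\zeta}(F)\to\rho^\eta(F)$. The translates of a fixed local function are linear combinations of the $f_\zeta$ with bounded coefficients, so $\rho^\eta$ is mixing. Thus $\rho^{\eta^\circ}$ is balanced.
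\end{proof}

\section{Recovery of the Gibbs property}\label{sec:recovery}

\subsection{Elements from the random-cluster representation}

We extend every spin measure by an edge configuration $\omega$. Given $\sigma$, each edge whose endpoints have equal colours is open with probability $1-e^{-\beta}$, independently, and all other edges are closed. In a finite volume, given $\omega$, the clusters are coloured independently. The law $\pi_C$ of the colour of $C$ is proportional to the exponential of the total field in $C$, and is a point mass if $C$ contains a prescribed boundary spin.

Put $v=e^\beta-1$. Given the other edges, the \emph{odds} of an edge $e$ being open rather than closed are
\begin{equation}\label{eq:odds}
\begin{cases}v&\text{if its endpoints are connected without $e$,}\\
v\,\langle\pi_C,\pi_{C'}\rangle&\text{if they lie in distinct clusters $C,C'$.}\end{cases}
\end{equation}
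In zero field we get the usual random-cluster measures \cite{Gri}. We write $\phi^0_G$ and $\phi^1_G$ for the free and wired measures on a graph $G$.

We often use Holley's criterion \cite[Theorems~4.8 and~4.11]{GHM}. If the odds under $\phi$ at $\omega$ are at most the odds under $\phi'$ at $\omega'$ whenever $\omega\le\omega'$, then $\phi'$ stochastically dominates $\phi$. This remains true after conditioning on ordered partial configurations. If the criterion holds with $\phi'=\phi$, we call $\phi$ \emph{monotone}, and then $\phi$ satisfies the FKG inequality.

We also need a standard counting argument.

\begin{lemma}\label{lem:count}
There is $\varepsilon_0=\varepsilon_0(d)>0$ with the following property. Suppose that each $z\in\Z^d$ is marked or not according to the edges in $Rz+\Lambda_{2R}$, and that it is marked with conditional probability at most $\varepsilon_0$ given the edges outside $Rz+\Lambda_{3R}$. Then, with probability at least $1-2^{-k}$, every self-avoiding path of $k$ sites from a given site has fewer than $k/2$ marked sites.
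\end{lemma}

\begin{proof}
There are at most $(4d)^k$ choices for the path and a subset of it. Among $k/2$ sites, at least $k/(2\cdot13^d)$ have disjoint boxes $Rz+\Lambda_{3R}$. A union bound finishes the proof.
\end{proof}

\subsection{Loss of memory of the boundary}

\begin{proposition}\label{prop:mixing}
The first-layer models forget the boundary if $g$ is large given $\beta$, if $\beta$ is as in {\rm(I)}, or if $\beta<\beta_c$ and $g$ is small given $\beta$.
\end{proposition}

\begin{proof}
Given its neighbours, $\sigma_x$ equals $\eta_x$ with probability at least $1-(q-1)e^{2d\beta-g}$. For large $g$, Dobrushin's condition therefore holds uniformly in $\eta$. This proves the first case.

For the other cases, let $\bar\phi$ be the edge measure in $\Lambda_n$ for $\eta\equiv1$ with boundary colour $1$. Put $u_C=(e^{g|C|}-1)/(e^{g|C|}+q-1)$, and $u_C=1$ if $C$ contains a boundary site. For general $\eta$, let $N_a$ be the number of sites of $C$ with $\eta_x=a$. Convexity gives $\sum_ae^{gN_a}\le e^{g|C|}+q-1$, so $\pi_C(a)\ge(1-u_C)/q$ for all $a$. Thus $\pi_C$ is a mixture that gives weight $1-u_C$ to the uniform law, and
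\[
\langle\pi_C,\pi_{C'}\rangle\le\frac1q+\Big(1-\frac1q\Big)u_Cu_{C'}.
\]
Equality holds for $\bar\phi$, and $u_C$ increases with $C$. Hence $\bar\phi$ dominates every first-layer edge measure in the sense of Holley's criterion.

Fix $\eta$ and two boundary conditions. Sample their edge configurations together with $\bar\omega\sim\bar\phi$, one edge at a time and with common uniform variables. At each step choose an edge that touches the part of the boundary cluster of $\bar\omega$ found so far. Both configurations stay below $\bar\omega$. When the exploration stops, the remaining sites are surrounded by edges that are closed in both. The spins there have the same conditional law under the two boundary conditions. So the total variation distance on $D$ is at most $\bar\phi(D\leftrightarrow\Lambda_n^c)$.

By \eqref{eq:odds}, $\bar\phi$ is dominated by bond percolation with parameter $1-e^{-\beta}$. This proves the second case.

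For $\beta<\beta_c$, the sharpness theorem of \cite{DRT} states that $\phi^1_{\Lambda_R}(0\leftrightarrow\partial\Lambda_R)\le e^{-cR}$. Choose $R$ with $\phi^1_{\Lambda_{3R}}(\Lambda_R\leftrightarrow\partial\Lambda_{2R})\le\varepsilon_0/2$. We have $u_C\le g|C|$ for clusters inside a box. So, given the edges outside a translate of $\Lambda_{3R}$, the measure $\bar\phi$ is dominated by the wired zero-field measure in that box with $v$ replaced by $v(1+qg|\Lambda_{3R}|)$. Mark $z$ if $Rz+\Lambda_R$ is connected to $Rz+\partial\Lambda_{2R}$. For small $g$, Lemma~\ref{lem:count} applies and gives $\bar\phi(D\leftrightarrow\Lambda_n^c)\to0$.
\end{proof}

\section{Loss of the Gibbs property: reduction to a uniform field}\label{sec:loss}

\subsection{The averaged model}

Fix $\beta_0$ as in Theorem~\ref{thm:static}, and put $\theta=\theta(\beta_0)$, $h=g/2$ and $\kappa=1-2/q$. Define
\[
m_x=1_{\sigma_x\in\{1,2\}},\qquad s_x=1_{\sigma_x=1}-1_{\sigma_x=2},\qquad(-1)^x=(-1)^{x_1+\dots+x_d}.
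\]
The checkerboard field at $x$ is $hm_x+h(-1)^xs_x$. The \emph{averaged model} keeps only the term $hm_x$ and has inverse temperature $\beta_0$. On a torus of even side $n$, let $P_\beta$ denote the checkerboard model and $Q$ the averaged model.

Let $\rho$ be a Gibbs measure of any of our models, and let $P$ be the free or periodic measure of the same model on a cube of side $n$. Their marginals on the spins and internal edges of the cube differ by a factor at most $e^{Cn^{d-1}}$. For every function $X$ of these variables, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\rho(X)\le\log P(e^X)+Cn^{d-1}.
\end{equation}
Let $Z_h$ be the free or periodic partition function of the averaged model. Taking $\rho=\mu^1_{\beta_0}$ and $X=h\sum m_x$, we obtain
\begin{equation}\label{eq:pressure}
\log(Z_h/Z_0)\ge hn^d(2/q+\kappa\theta)-Cn^{d-1}.
\end{equation}

Represent the colours by the unit vectors $e_a\in\mathbb R^q$. Up to a constant, the pair interaction is $-\frac{\beta_0}2|e_{\sigma_x}-e_{\sigma_y}|^2$, and the field of the averaged model is a homogeneous single-site weight. Gaussian domination \cite{FSS,Bis}, applied in the direction $e_1-e_2$, therefore gives
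\begin{equation}\label{eq:gd}
Q\big(e^{\langle f,s\rangle}\big)\le e^{\langle f,Gf\rangle/\beta_0}\qquad\text{whenever }\textstyle\sum_xf_x=0.
\end{equation}
Here $G$ is the inverse of the positive graph Laplacian of the torus, extended by zero on constants.

\subsection{Good and bad blocks}

For even $L$, the \emph{blocks} are the cubes $B_z=Lz+[0,2L]^d$ with $z\in\Z^d$. Blocks with nearest-neighbour indices are \emph{neighbours}, and they overlap in half their volume. A \emph{block event} $E$ depends on the spins and edges of one block and is invariant under the reflections in its coordinate midplanes. Define
\[
\zz(E)=\limsup_{n\to\infty,\ n\in4L\Z}Q\big(E\text{ occurs in }B_z\text{ for all }z\in2\Z^d\big)^{(2L/n)^d}.
\]

\begin{proposition}\label{prop:transfer}
For small $g$, let $L=L(g)$ be even, with $g^2L^d$ bounded. Call a block bad if one of at most two given block events occurs in it, and good otherwise. Suppose that $\zz(E)\to0$ as $g\to0$ for each of these events. Then, for small $g$ and $|\beta-\beta_0|\le g^2$, every balanced Gibbs measure $\rho$ of the checkerboard model has the following properties.
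\begin{enumerate}
\item Almost surely, all $*$-connected sets of indices of bad blocks are finite.
\item Any two blocks are joined by a chain of neighbouring good blocks with probability $1-o(1)$ as $g\to0$, uniformly in the blocks, in $\beta$ and in $\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y=h\sum_x(-1)^xs_x$. Since $Q(Y)=0$, we have $Q(e^Y)\ge1$. The function $(-1)^x$ is an eigenfunction of $G$ with eigenvalue $1/(4d)$, so \eqref{eq:gd} gives $Q(e^{2Y})\le e^{Cg^2n^d}$. Changing $\beta_0$ to $\beta$ changes the joint weights by a factor at most $e^{Cg^2n^d}$. By Cauchy--Schwarz, every event $A$ satisfies
\begin{equation}\label{eq:cs}
P_\beta(A)\le e^{Cg^2n^d}\,\frac{Q(1_Ae^Y)}{Q(e^Y)}\le e^{C'g^2n^d}\,Q(A)^{1/2}.
\end{equation}

The checkerboard is symmetric in every coordinate plane through sites. Given the spins and edges in two opposite such planes, the two halves of the torus are independent and have mirror-image laws. So $P_\beta$ is reflection positive. The chessboard estimate \cite{FILS,Bis} then bounds the probability that given block events occur in distinct blocks $B_z$, $z\in2\Z^d$, by a product. Each factor is the probability that the event occurs in all these blocks, raised to the power $(2L/n)^d$. Apply \eqref{eq:cs} to each factor and sum over the choices of events. We obtain $\delta=\delta(g)\to0$ such that, for all large $n\in4L\Z$ and all sets $\Gamma$ of even indices on the torus,
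\[
P_\beta(B_z\text{ is bad for all }z\in\Gamma)\le\delta^{|\Gamma|}.
\]

Fix a finite $\Gamma\subset2\Z^d$. Place $k\ge cn^d$ disjoint translates of $\Gamma$, by vectors of $2\Z^d$, so that their blocks lie in the cube of side $n$. Here $c$ depends on $\Gamma$ and $L$. Let $X$ count the translates all of whose blocks are bad. Expanding the product gives $P_\beta(e^X)\le(1+(e-1)\delta^{|\Gamma|})^k$. Using \eqref{eq:jensen} and letting $n\to\infty$, we get
\[
\rho(B_z\text{ is bad for all }z\in\Gamma)\le2\delta^{|\Gamma|}.
\]
As $L$ is even, the same holds in every coset of $2\Z^d$. For an arbitrary finite $\Gamma$ we thus have the bound $2\delta^{|\Gamma|/2^d}$. Both claims follow by the Peierls argument: if two blocks are not joined, then for some $j\ge1$ there is a $*$-connected set of $j$ bad indices within distance $j$ of one of them.
\end{proof}

\section{Loss in dimension three and higher}\label{sec:high}

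In this section $d\ge3$ and $\theta>0$. For a finite set $K$, let $M_K$ be the average of $s_x$ over $K$. We show first that the uniform field makes $|M_K|$ large in small cubes, and then that the sign of $M_K$ cannot vary inside a block.

\subsection{Local order}

\begin{lemma}\label{lem:ergodic}
Every translation-invariant Gibbs measure $\rho$ of the zero-field Potts model satisfies $\kappa\,\rho(|M_K|)\ge\rho(m_0)-2/q$ for all finite nonempty $K$.
\end{lemma}

\begin{proof}
By ergodic decomposition we may assume that $\rho$ is ergodic. It then suffices to prove $\kappa|\rho(s_0)|\ge\rho(m_0)-2/q$.

We first show that $\omega$ has finite energy under $\rho$. Let $F$ be a local edge event that does not involve the edge $e$. Let $i\in\{0,1\}$ and $c_0=\min\{v/(v+q),1/(v+1)\}$. Place $k\ge cn^d$ translates $(F_j,e_j)$ with disjoint supports in a cube of side $n$, and put $X=\sum_j1_{F_j}(c_0-1_{\omega(e_j)=i})$. Under the free measure $P$, reveal $e_1,\dots,e_k$ after all other edges. By \eqref{eq:odds}, each term of $X$ has nonpositive conditional mean. Hoeffding's lemma gives $P(e^{\lambda X})\le e^{\lambda^2k/8}$ for $\lambda>0$. Apply \eqref{eq:jensen} to $\lambda X$, let $n\to\infty$, and then let $\lambda\to0$. This yields $\rho(F,\,\omega(e)=i)\ge c_0\rho(F)$.

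A translation-invariant measure with finite energy has almost surely at most one infinite cluster \cite{BuKe}. By ergodicity, the density $\theta'$ of this cluster and its colour $a$ are constant. Finite clusters are coloured uniformly, by the DLR equations. Hence $\sigma_0$ has the law $\theta'\delta_a+(1-\theta')/q$. If $a\in\{1,2\}$, then $|\rho(s_0)|=\theta'$ and $\rho(m_0)-2/q=\kappa\theta'$. Otherwise, or if $\theta'=0$, we have $\rho(m_0)\le2/q$.
\end{proof}

Let $\ell$ be a large odd integer, to be fixed below. The \emph{cells} are the cubes $b=\ell z+\{1,\dots,\ell-1\}^d$. Let $L$ be the largest multiple of $2\ell$ with $L\le g^{-2/d}$. For a block $B$, let $A_B$, $\bar M_B$ and $V_B$ be the averages over the cells $b\subset B$ of $|M_b|$, $M_b$ and $(M_b-\bar M_B)^2$ respectively. The two bad events are
\[
E^1=\{A_B<\theta/2\},\qquad E^2=\{V_B>(\theta/16)^2\}.
\]

\begin{lemma}\label{lem:E1}
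If $\ell\ge16d/\theta$, then $\zz(E^1)\to0$ as $g\to0$.
\end{lemma}

\begin{proof}
Let $A$ be the event that the average of $|M_b|$ over all cells of the torus is less than $\theta/2$. It contains the event in the definition of $\zz(E^1)$. Let $K$ be a cube of side $k$. The cells contained in a translate of $K$ cover all but a fraction $d/\ell+2d\ell/k$ of it. Fix $k$ so that this is at most $\theta/8$. On $A$, the average of $|M_{K+x}|$ over all $x$ is then at most $5\theta/8$.

Put $\bar m=2/q+3\kappa\theta/4$. By Lemma~\ref{lem:ergodic}, the closed set of translation-invariant measures with $\rho(m_0)\ge\bar m$ and $\rho(|M_K|)\le5\theta/8$ contains no zero-field Gibbs measure. The empirical field of the zero-field model satisfies a volume-order large deviation principle, and its rate function vanishes only on Gibbs measures \cite[Theorems~15.39 and~15.45]{Geo}. So for large $n$ the event $A\cap\{\sum m_x\ge\bar mn^d\}$ has zero-field probability at most $e^{-cn^d}$, with $c$ independent of $h$. Using $Z_h\ge Z_0$ on this event and \eqref{eq:pressure} on the rest of $A$, we find
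\[
Q(A)\le e^{(h-c)n^d}+\exp\big(-h\kappa\theta n^d/4+Cn^{d-1}\big).
\]
For small $h$ this gives $\zz(E^1)\le\exp(-h\kappa\theta(2L)^d/4)$, and $hL^d\to\infty$.
\end{proof}

\subsection{Stiffness}

\begin{lemma}\label{lem:E2}
If $\ell$ is large enough, then $\zz(E^2)\to0$ as $g\to0$.
\end{lemma}

\begin{proof}
Consider the $J=(n/2L)^d$ blocks with even indices. Each contains $k=(2L/\ell)^d$ cells. Let $\Phi$ be the linear map that sends $s$ to the vector $(k^{-1/2}(M_b-\bar M_B))_b$, where $B$ is the block containing $b$. Then $\sum_BV_B=|\Phi s|^2$, and $\Phi$ vanishes on constants. Put $W=\Phi G\Phi^*$.

The Poincar\'e inequality in the interior of each block gives $|\Phi f|^2\le CL^{2-d}\sum_{xy}(f_x-f_y)^2$ for every $f$. Hence $\|W\|\le CL^{2-d}$. Subtracting the block means is an orthogonal projection, so
\[
\operatorname{tr}W\le J\,|b|^{-2}\sum_{x,y\in b}G(x,y)=J(\gamma_\ell+o(1))\qquad(n\to\infty).
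\]
Here $\gamma_\ell$ is the average of the Green function of $\Z^d$ over pairs of sites in a cell. Since $d\ge3$, it is finite and tends to zero as $\ell\to\infty$.

Take $\lambda=cL^{d-2}$ with $4\lambda\|W\|/\beta_0\le1/2$, and let $\xi$ be a standard Gaussian vector. By \eqref{eq:gd},
\[
Q\big(e^{\lambda|\Phi s|^2}\big)=\mathbb E\,Q\big(e^{\sqrt{2\lambda}\langle\xi,\Phi s\rangle}\big)
\le\mathbb E\,e^{2\lambda\langle\xi,W\xi\rangle/\beta_0}
=\det(1-4\lambda W/\beta_0)^{-1/2}\le e^{4\lambda\operatorname{tr}W/\beta_0}.
\]
Markov's inequality gives $\zz(E^2)\le\exp(-\lambda[(\theta/16)^2-4\gamma_\ell/\beta_0])$. The bracket is positive for large $\ell$, and $\lambda\to\infty$ as $g\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static} for $d\ge3$]
Fix $\ell$ so that both lemmas apply, and suppose that $\rho$ is a balanced Gibbs measure. In a good block, the average of $|M_b-\bar M_B|$ is at most $\theta/16$. Hence $|\bar M_B|\ge7\theta/16$, and the average of $M_b$ over half of the cells is within $\theta/8$ of $\bar M_B$. Neighbouring good blocks share half their cells, so their values of $\bar M_B$ have the same sign. By Proposition~\ref{prop:transfer}(b), for small $g$ we have $\rho(\bar M_B\bar M_{B'})\ge\theta^2/8$ for all blocks $B,B'$.

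On the other hand $\rho(s_x)=(-1)^x\rho(s_0)$, and a cell has equally many even and odd sites. So $\rho(\bar M_B)=0$, which contradicts mixing.
\end{proof}

\section{Loss on the square lattice}\label{sec:plane}

Now $d=2$ and $\beta_0\ge\beta_c=\log(1+\sqrt q)$ \cite{BD}. At $\beta_c$ we have $v=\sqrt q$, and planar duality exchanges the free and wired measures. We use two results at this point.
\begin{itemize}
\item For $q\le4$, open and dual-open crossings of a rectangle have probability bounded below, uniformly in its size and in boundary conditions imposed at a comparable distance. The bound depends only on the ratios of these lengths \cite{DST}.
\item For $q>4$, we have $\theta(\beta_c)>0$, and the cluster radius has exponential tails under the infinite-volume free measure \cite{DGHMT}.
\end{itemize}

\subsection{Reduction to a crossing estimate}

In the averaged model, a cluster of $n$ sites has weight $w(n)=2+(q-2)e^{-hn}$, up to a factor that does not depend on $\omega$. Its colour law mixes the uniform laws on $S$ and on $\{1,2\}$, with weight $u(n)=2(1-e^{-hn})/w(n)$ on the latter. At $\beta_c$ the odds \eqref{eq:odds} are $\sqrt q$ for connected endpoints, and
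\begin{equation}\label{eq:psi}
q^{-1/2}\big(1+(q/2-1)\,u(n)u(n')\big)
\end{equation}
for endpoints in distinct clusters of sizes $n$ and $n'$. Let $\psi^0_G$ and $\psi^1_G$ be the corresponding free and wired edge measures. In the wired measure the boundary sites are identified and their cluster is given size $\infty$.

Since $u$ increases, these measures are monotone and dominate the critical measures $\phi^0_G$ and $\phi^1_G$ respectively. Conditioning such a measure on a larger graph on the edges outside $G$ gives a law between $\psi^0_G$ and $\psi^1_G$. Raising $\beta$ increases the odds, so $Q$ conditioned outside $G$ also dominates $\psi^0_G$.

Call a block good if each of its four half-blocks, of size $2L\times L$, is crossed the long way by an open path. Let $D$ be the event that $\Lambda_L$, viewed as a block, is bad.

\begin{proposition}\label{prop:cross}
There are even integers $L=L(h)$, with $hL$ bounded, such that $\psi^0_{\Lambda_{8L}}(D)\to0$ as $h\to0$.
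\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:static} for $d=2$]
Use only one block out of $81$, so that the surrounding copies of $\Lambda_{8L}$ are disjoint. This gives $\zz(D)\le\psi^0_{\Lambda_{8L}}(D)^{1/81}\to0$, and Proposition~\ref{prop:transfer} applies.

Suppose that $\rho$ is a balanced Gibbs measure. The long crossings of neighbouring good blocks belong to one cluster. By part (b) and ergodicity, there is almost surely an infinite cluster. By part (a), every finite set is surrounded by an open circuit, so this cluster is unique. Its colour is constant by ergodicity. Since $\rho$ is balanced, this colour is neither $1$ nor $2$.

This is impossible. Consider the free checkerboard model on a square of side $n$. One of the two sublattices contains at least half of a cluster $C$. So, given $\omega$, the cluster has a colour outside $\{1,2\}$ with probability at most $(q-2)e^{-h|C|}$. Let $X$ count the sites in clusters of the square that have size at least $k$ and colour outside $\{1,2\}$. There are at most $n^2/k$ clusters of that size, so $e^{hX}$ has expectation at most $q^{n^2/k}$. By \eqref{eq:jensen}, the infinite cluster has density at most $(\log q)/(hk)$ for every $k$, a contradiction.
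\end{proof}

It remains to prove Proposition~\ref{prop:cross}. Let $\mathcal A$ be the graph formed by the edges of $\Lambda_{8L}$ that are not in $\Lambda_L$. Let $O$ be the event that an open circuit in $\Lambda_{6L}\setminus\Lambda_{2L}$ surrounds the origin. We claim that
\begin{equation}\label{eq:shield}
\psi^0_{\Lambda_{8L}}(D)\le\frac q2\cdot\frac{\psi^1_{\Lambda_{6L}}(D)}{\psi^0_{\mathcal A}(O)}.
\end{equation}
On the one hand, $\psi^0_{\Lambda_{8L}}(O\mid D)\ge\psi^0_{\mathcal A}(O)$. On the other hand, condition on the outermost such circuit and on the edges outside it. The law inside differs from the wired measure only through the weight of the cluster of the circuit, which lies in $[2,q]$. This wired measure dominates $\psi^1_{\Lambda_{6L}}$. Hence $\psi^0_{\Lambda_{8L}}(D\mid O)\le\frac q2\psi^1_{\Lambda_{6L}}(D)$, and \eqref{eq:shield} follows.

For $q>4$ the work lies in the denominator of \eqref{eq:shield}, and for $q\le4$ it lies in the numerator.

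\subsection{The discontinuous case}

\begin{proof}[Proof of Proposition~\ref{prop:cross} for $q>4$]
Here $\theta=\theta(\beta_c)>0$. By duality and exponential decay, $\psi^1_{\Lambda_{6L}}(D)\le\phi^1_{\Lambda_{6L}}(D)\le Ce^{-cL}$. It suffices to choose $L$ so that $\psi^0_{\mathcal A}(O)\ge e^{-o(L)}$.

Let $L$ be the smallest even integer above $K/h$, where $K$ is a large constant. In the free averaged model on $\Lambda_L$, the expectation of $m_x$ is $2/q+\kappa\,\psi^0_{\Lambda_L}(u(|C_x|))$, where $C_x$ is the cluster of $x$. Since $\log Z_h$ is convex in $h$, \eqref{eq:pressure} gives
\[
\frac1{|\Lambda_L|}\sum_{x\in\Lambda_L}\psi^0_{\Lambda_L}\big(u(|C_x|)\big)\ge\theta-\frac CK\ge\frac\theta2 .
\]
Average the translates of $\psi^0_{\Lambda_L}$ by the vectors of $\Lambda_L$. Any sequence $h\to0$ has a subsequence along which these averages converge to a measure $\psi_*$. This measure is translation invariant and has finite energy. Since $u(n)\le hn$, it satisfies $\psi_*(|C_0|=\infty)\ge\theta/2$. Its infinite cluster is unique \cite{BuKe}.

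By Cauchy--Schwarz, the average of $\psi_*(x\leftrightarrow y)$ over pairs in any horizontal segment is at least $\theta^2/4$. So there are arbitrarily large $k$, and for each of them some $R$, such that $\psi_*(0\leftrightarrow(k,0)\text{ in }\Lambda_R)>\theta^2/8$. All the translated boxes lie in $\Lambda_{2L}$. By monotonicity in the domain, the same bound holds under $\psi^0_{\Lambda_{2L}}$ for small $h$ in the subsequence.

Follow the boundary of the square of radius $k\lfloor4L/k\rfloor$ in steps of length $k$. There are at most $32L/k$ steps, and the copy of $\Lambda_{2L}$ around each of their endpoints lies in $\mathcal A$. If each step is connected within distance $R$, then $O$ occurs. The FKG inequality gives $\psi^0_{\mathcal A}(O)\ge(\theta^2/8)^{32L/k}$. As $k$ is arbitrarily large and the sequence was arbitrary, the claim follows.
\end{proof}

\subsection{The continuous case: a self-dual interpolation}

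Let $q\in\{3,4\}$. Now $\psi^0_{\mathcal A}(O)\ge\phi^0_{\mathcal A}(O)\ge c$, so we have to make $\psi^1_{\Lambda_{6L}}(D)$ small for some $L\le1/h$. The field rewards the merging of clusters with more than $1/h$ sites. We split this reward into a self-dual part and a part that acts like a change of temperature on large scales.

Put $n_0=\lceil1/h\rceil$, $\alpha=1/256$ and $F(n)=\min\{n/n_0,1\}$. On a torus of side $N\in[n_0/2,n_0]$, define for $\lambda\in[-1,1]$
\[
\nu_\lambda(\omega)\propto\prod_C\sqrt q\,e^{-\alpha(1+\lambda)F(|C|)}\ \prod_{C^*}\sqrt q\,e^{-\alpha(1-\lambda)F(|C^*|)},\qquad
\chi(\omega)=\sum_{C^*}F(|C^*|)-\sum_CF(|C|).
\]
Here $C$ runs over the clusters and $C^*$ over the dual clusters. The measure $\nu_\lambda$ is invariant under the symmetries of the torus, its dual is $\nu_{-\lambda}$, and
\begin{equation}\label{eq:deriv}
\frac{d}{d\lambda}\nu_\lambda(A)=\alpha\Cov_\lambda(A,\chi).
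\end{equation}

\begin{lemma}\label{lem:nu}
\begin{enumerate}
\item Each $\nu_\lambda$ is monotone, and $\nu_\lambda$ increases with $\lambda$. The function $\chi$ is increasing. It grows by $1$ when an opened edge splits a dual cluster into two parts with at least $n_0$ sites each.
\item The restriction of $\nu_1$ to a box $\Lambda$ is dominated by $\psi^1_\Lambda$.
\item Fix $\delta\in(0,1/10)$. Let $T$ be the event that some open or dual-open path has diameter at least $\delta n_0$ and fewer than $n_0$ sites. Then $\nu_\lambda(T)\to0$ as $h\to0$, uniformly in $\lambda$ and $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta(n,n')=F(n)+F(n')-F(n+n')$. It increases in both arguments, lies between $0$ and $\min\{F(n),F(n')\}$, and equals $1$ if $n,n'\ge n_0$.

Opening an edge may merge two clusters, split a dual cluster, or do neither. It cannot do both, because the dual edges bounding a cluster form a union of cycles. Let $n,n'$ be the sizes of the two pieces in the first two cases. The logarithm of the odds is, respectively,
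\[
-\tfrac12\log q+\alpha(1+\lambda)\Delta(n,n'),\qquad\tfrac12\log q-\alpha(1-\lambda)\Delta(n,n'),\qquad0 .
\]
The first value is negative and the second is positive. As $\omega$ increases, the case can only move from merging to neither to splitting, while primal pieces grow and dual pieces shrink. So the odds increase with $\omega$, and also with $\lambda$. The increment of $\chi$ is $\Delta(n,n')$ in the first two cases and $0$ in the third. This proves (a).

We have $\Delta(n,n')=0$ unless $n+n'>n_0$, and therefore $\Delta(n,n')\le2F(n)F(n')$. Also $u(n)\ge\frac2q(1-e^{-F(n)})\ge F(n)/4$. Hence
\[
\log\big(1+(q/2-1)u(n)u(n')\big)\ge F(n)F(n')/64\ge2\alpha\Delta(n,n').
\]
The odds under $\nu_1$ never exceed $\sqrt q$, so (b) follows from \eqref{eq:psi} and Holley's criterion.

For (c) we use the roughness theorem of Aizenman and Burchard \cite[Theorem~1.3]{AB}. Its hypothesis is that, for some fixed aspect ratio, any $k$ well-separated rectangles are all traversed the long way with probability at most $Ce^{-ck}$. Well separated means that each is at least its own diameter away from the others. Its conclusion implies that, for each $M$ and with probability tending to one, every path of diameter at least $R$ in a box of side $O(R)$ has more than $MR$ edges.

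The hypothesis holds for open paths in $\Lambda_{2R}$ under the critical measure $\phi^1_{\Lambda_{3R}}$. Indeed, by the uniform crossing bounds, a thin rectangle is blocked by a dual circuit around its centre with conditional probability at least $c$. For rectangles of bounded size one uses finite energy instead.

Mark $z$ if an open path with at most $MR$ edges joins $Rz+\Lambda_R$ to $Rz+\partial\Lambda_{2R}$ inside $Rz+\Lambda_{2R}$. Given $M$, fix $R$ so that the origin is marked with probability at most $\varepsilon_0/2$ under $\phi^1_{\Lambda_{3R}}$. Given the edges outside a translate of $\Lambda_{3R}$, the measure $\nu_\lambda$ is dominated by the wired zero-field measure in that box with $v=\sqrt q\,e^{2\alpha|\Lambda_{3R}|/n_0}$. So Lemma~\ref{lem:count} applies for small $h$.

Consequently, except with probability $CN^22^{-c\delta n_0/R}$, every open path of diameter at least $\delta n_0$ meets $Rz+\Lambda_R$ for at least $c\delta n_0/R$ unmarked $z$. It has more than $MR$ edges in each of the boxes $Rz+\Lambda_{2R}$, and an edge belongs to at most $25$ of them. Its length is thus at least $c\delta Mn_0/25$, where $c$ is absolute. Taking $M$ large proves the claim for open paths. Duality gives it for dual paths.
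\end{proof}

\subsection{The continuous case: a sharp threshold}

We need two more general results.
\begin{itemize}
\item There is an increasing homeomorphism $\Psi$ of $[0,1]$ with the following property \cite[Theorem~1]{KST}. For every positively associated bond measure invariant under the symmetries of $\Z^2$, and every even $L$, the probability of crossing a $2L\times L$ rectangle the long way is at least $\Psi$ of the probability of crossing it the short way. This applies to the periodic extensions of $\nu_\lambda$ and of its dual.
\item For an event of probability $p$ in a product of $k$ standard probability spaces, some coordinate has influence at least $cp(1-p)(\log k)/k$ \cite{BKKKL}. The influence is the probability that changing that coordinate can change the outcome.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:cross} for $q=3,4$]
Fix $\varepsilon>0$. Let $K$ be a large multiple of $40$, depending on $\varepsilon$. Let $r$ be the largest even integer with $Kr\le1/h$, and put $N=Kr$. Call $L$ \emph{successful} if a $2L\times L$ rectangle is crossed the long way with $\nu_1$-probability at least $1-\varepsilon$. We show that $r$ or $N/20$ is successful when $h$ is small. By Lemma~\ref{lem:nu}(b), this gives an even $L\le1/h$ with $\psi^1_{\Lambda_{6L}}(D)\le4\varepsilon$. Since $\varepsilon$ is arbitrary, \eqref{eq:shield} then proves the proposition.

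Suppose that neither scale is successful. Let $A$ be the event that $\omega$ contains a non-contractible cycle. Put $r_0=\lfloor r/K^2\rfloor$ and
\[
\mathcal R_j=\Lambda_{6r+jr_0}\setminus\Lambda_{3r-jr_0},\qquad0\le j\le K^2.
\]
Let $O_j$ be the event that an open circuit in $\mathcal R_j$ surrounds the origin, and let $O_j^*$ be the same event for the dual configuration. Both increase with $j$.

By self-duality, short crossings have $\nu_0$-probability at least $1/2$. By our assumption, short dual crossings at the scales $r$ and $N/20$ have $\nu_1$-probability at least $\varepsilon$. Apply $\Psi$ and glue the long crossings using the FKG inequality. This produces circuits at scale $r$, and cycles around the torus in both directions at scale $N/20$. Dual cycles in both directions exclude $A$. By monotonicity in $\lambda$, there is $c_1=c_1(\varepsilon)>0$, independent of $K$, such that
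\begin{equation}\label{eq:c1}
\nu_\lambda(O_j),\ \nu_\lambda(O_j^*),\ \nu_\lambda(A),\ \nu_\lambda(A^c)\ \ge c_1\qquad(0\le\lambda\le1).
\end{equation}
Fix $\lambda\in[0,1]$ and write $\nu=\nu_\lambda$. Let $T$ be as in Lemma~\ref{lem:nu}(c) with $\delta=1/(4K^3)$, so that $r_0-2\ge\delta n_0$ for small $h$. Choose $j<K^2$ with
\begin{equation}\label{eq:pigeon}
\nu(O_{j+1}\setminus O_j)+\nu(O^*_{j+1}\setminus O^*_j)\le2/K^2.
\end{equation}

\emph{Step 1: a tile has a large influence.} Partition the edges into $K^2$ congruent square tiles of side $r$. Sample the edges tile by tile from their successive conditional laws, using one independent uniform variable per edge. Since $\nu$ is monotone, this can be done so that $\omega$ is an increasing function of these variables. Regard the variables of one tile $\mathcal T$ as one coordinate. Its influence on $A$ is at most
\[
\nu\big[\nu(A\mid\text{earlier tiles},\ \mathcal T\text{ open})-\nu(A\mid\text{earlier tiles},\ \mathcal T\text{ closed})\big].
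\]
Both conditional probabilities increase with the configuration on the earlier tiles. By the FKG inequality, the expression is therefore at most
\[
I=\nu(A\mid\mathcal T\text{ open})-\nu(A\mid\mathcal T\text{ closed}).
\]
This number is the same for all tiles, so we may take $\mathcal T\subset\Lambda_r$. The influence theorem and \eqref{eq:c1} give
\begin{equation}\label{eq:step1}
I\ge c\,c_1^2\,K^{-2}\log K.
\end{equation}

\emph{Step 2: from tiles to circuits.} On $O_j$, condition on the innermost circuit $\gamma$ and on the edges inside it. Unless $T$ occurs, $\gamma$ has at least $n_0$ sites. In that case the law of the edges outside $\gamma$ is the same as if all edges inside were open, because $F$ is constant from $n_0$ on and no dual cluster crosses $\gamma$. The event $A$ does not depend on the edges inside $\gamma$, since a cycle can be rerouted along $\gamma$. By monotonicity, the conditional probability of $A$ is at least $\nu(A\mid\mathcal T\text{ open})$. Hence
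\[
\Cov(A,O_j)\ge c_1\big(\nu(A\mid\mathcal T\text{ open})-\nu(A)\big)-\nu(T).
\]
The same argument applies to dual circuits, since $A$ does not depend on the edges inside those either. It gives the bound $c_1(\nu(A)-\nu(A\mid\mathcal T\text{ closed}))-\nu(T)$ for $\Cov(A^c,O_j^*)$. Adding the two, we get
\begin{equation}\label{eq:step2}
\Cov(A,O_j)+\Cov(A^c,O_j^*)\ge c_1I-2\nu(T).
\end{equation}

\emph{Step 3: from circuits to $\chi$.} By the FKG inequality, we can couple $\omega\sim\nu(\cdot\mid A^c)$ and $\omega'\sim\nu(\cdot\mid A)$ so that $\omega\le\omega'$. Consider the $(K/20)^2$ centres on a grid of spacing $20r$. The annuli around different centres are disjoint. Call a centre \emph{active} if, for the events translated to it, $\omega'\in O_j$ and $\omega\notin O_{j+1}$.

At an active centre, $\omega'$ has a circuit $\gamma$ in $\mathcal R_j$, and $\omega$ has a dual path across $\mathcal R_{j+1}$. This path has one piece in the inner part of $\mathcal R_{j+1}\setminus\mathcal R_j$ and one in the outer part, each of diameter at least $r_0-2$. If $\omega\notin T$, both pieces have at least $n_0$ sites. Starting from $\omega$, open the edges of $\gamma$ one at a time. The two pieces stay dual-open, and at some step they become disconnected. At that step $\chi$ grows by $1$. Do this for each active centre in turn, and then open the remaining edges of $\omega'$. Since $\chi$ never decreases, $\chi(\omega')-\chi(\omega)$ is at least the number of active centres whenever $\omega\notin T$.

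A given centre is active with probability at least $\nu(O_j\mid A)-\nu(O_{j+1}\mid A^c)$. For every $X$ we have $\Cov(A,X)=\nu(A)\nu(A^c)\,[\nu(X\mid A)-\nu(X\mid A^c)]$. Taking expectations therefore yields
\[
\Cov(A,\chi)\ge(K/20)^2\big[\Cov(A,O_j)-\nu(O_{j+1}\setminus O_j)-\nu(T)\big].
\]
Closing edges from $\omega'$ down to $\omega$, with the roles of primal and dual exchanged, gives in the same way
\[
\Cov(A,\chi)\ge(K/20)^2\big[\Cov(A^c,O^*_j)-\nu(O^*_{j+1}\setminus O^*_j)-\nu(T)\big].
\]

Add the last two inequalities and use \eqref{eq:pigeon}, \eqref{eq:step1} and \eqref{eq:step2}. We obtain
\[
800\Cov_\lambda(A,\chi)\ge c\,c_1^3\log K-2-4K^2\nu_\lambda(T).
\]
Choose $K$ large, and then $h$ small by Lemma~\ref{lem:nu}(c). By \eqref{eq:deriv}, the derivative of $\nu_\lambda(A)$ is then at least $2$ throughout $[0,1]$. This is impossible for a probability, so one of the two scales is successful.
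\end{proof}

This completes the proofs of Theorems~\ref{thm:static} and~\ref{thm:main}.

\end{document}
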